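\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Schwarz reflection in finite genus]{The Schwarz reflection principle for minimal surfaces of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

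\begin{abstract}
We prove the Schwarz reflection principle with no regularity assumption at the boundary, in a smooth Riemannian manifold of any dimension. A minimal surface properly immersed in the complement of a geodesic of reflection extends across it, as a branched minimal surface, if and only if it has locally finite genus. In dimension three, an embedded minimal surface which forms with the geodesic a topological surface with boundary extends smoothly. So do Jenkins--Serrin type graphs at arbitrary corners.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the extension of a minimal surface by reflection about a geodesic line lying in its boundary.

Such an extension is classical when the surface comes with a conformal parametrization which is regular enough up to the line. Continuity suffices in $\R^3$; see Lawson \cite{Law} for the sphere, and Heinz and Hildebrandt \cite{HH} for the boundary regularity of such parametrizations in Riemannian manifolds. Without a parametrization, Sa Earp and Toubiana obtained the extension in two situations. In \cite{SET1} they treat embedded surfaces in three-manifolds which are $C^1$ up to the line, or are graphs with bounded gradient. In \cite{SET2} they treat Jenkins--Serrin type graphs over convex domains in $\E(\kappa,\tau)$, $\kappa<0$, in $\R^3$ and in $\mathbb S^2\times\R$. They point out in \cite{SET1} that they know of no proof for a surface which merely contains a segment in its topological boundary, even for an embedded disc in $\R^3$.

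\smallskip

We answer this question for all surfaces of finite genus, in every smooth ambient manifold and every codimension. The surface only has to be properly immersed in the complement of the line. It may be non-orientable, it may a priori have infinite area and infinitely many ends, and it need not be continuous up to the line in any sense. Local finiteness of the genus is then necessary and sufficient for a branched extension, see Theorem \ref{T.main}. For embedded topological surfaces with boundary in dimension three there is no branching, see Theorem \ref{T.emb}. Theorem \ref{T.graph} extends the main theorem of \cite{SET2} to arbitrary Jordan domains and arbitrary metrics invariant under vertical translations.

We do not decide whether the genus is automatically finite. A positive answer would imply the isolated singularity conjecture of Gulliver and Lawson, see Remark \ref{R.GL}.

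\smallskip

The main step is to show that finite genus forces finite total curvature, and that the Gauss lifts of the surface and of its reflected image add up to a semicalibrated cycle. We then apply the regularity theorem of De Lellis, Spadaro and Spolaor \cite{DSS}, which extends work of Chang and, for Legendrian cycles, of Bellettini and Rivi\`ere. The holomorphicity of the Gauss lift is an idea of Eells and Salamon \cite{ES}. Our first variation estimates are modelled on Allard \cite{All} and Harvey and Lawson \cite{HL}, and we count critical points in the spirit of Rad\'o, see \cite{HMW}. For a disc in $\R^3$ bounded by a Jordan curve, the boundary continuity of a conformal parametrization is a classical subject, see Beckenbach and Rad\'o \cite{BR}, and we claim no novelty for that step in that case. Other borrowings are indicated where they occur.

\section{A brief description of the ambient space near a curve}\label{S.amb}

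Let $(N,g)$ be a smooth Riemannian manifold of dimension $m\geq3$, not necessarily complete. Let $\gamma$ be a smooth embedded curve without endpoints. Shrinking $N$, we assume that $\gamma$ is closed in $N$. A \emph{reflection} about $\gamma$ is an isometric involution $I$ which fixes $\gamma$ pointwise and acts as $-\mathrm{Id}$ on its normal spaces. If there is one, $\gamma$ is a geodesic. Examples are the lines of $\R^m$ and the vertical and horizontal geodesics of $\E(\kappa,\tau)$.

Near a point of $\gamma$ we use Fermi coordinates $(x,t)\in\R^{m-1}\times\R$, where $t$ is arclength on $\gamma=\{x=0\}$ and $r=|x|$ is the distance to $\gamma$. A reflection reads $I(x,t)=(-x,t)$. The dot product and the balls $B_\rho(a)$ are the Euclidean ones in these coordinates. Writing $D$ for ambient derivatives, we have
\[
g_{ij}=\delta_{ij}+O(r),\quad |Dr|=1,\quad \langle Dr,Dt\rangle=0,\quad D^2(r^2/2)=g-dt\otimes dt+O(r).
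\]

Let $X:\Sigma\to N$ be a minimal immersion of a surface without boundary, possibly disconnected. We denote by $A$ its second fundamental form and by $\nabla,\Delta$ the operators of the induced metric. Put $e=|(Dr)^\perp|^2+|(Dt)^\perp|^2$. Taking traces on the tangent plane, we get
\begin{equation}\label{E.basic}
\Delta\frac{r^2}{2}=2-|\nabla t|^2+O(r),\quad |\Delta t|\leq C,\quad
\Delta r\geq\frac er-C,\quad |\langle\nabla r,\nabla t\rangle|\leq\frac e2 .
\end{equation}
We always work in a coordinate ball $U$ so small that $\Delta r^2\geq1$ and $\Delta\big(r^2-\frac12(t-t_0)^2\big)>0$ for all values $t_0$ of $t$ in $U$. Finally, $\eta_\eps=\eta(r/\eps)$, where $\eta$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\section{Minimal surfaces bounded by a curve}

\begin{definition}
A minimal immersion $X:\Sigma\to N$ is \emph{bounded by $\gamma$ in} an open set $W$ if $X(\Sigma)$ misses $\gamma\cap W$ and $X^{-1}(K)$ is compact for every compact $K\subset W\setminus\gamma$.
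\end{definition}

For an embedded surface $S$ disjoint from $\gamma$, this says only that $(\ov S\setminus S)\cap W\subset\gamma$. The property passes to the restriction of $X$ to any open set whose frontier is mapped outside $W$.

A surface has \emph{finite genus} if it becomes planar after removal of a compact set. It has \emph{finite topology} if it is the interior of a compact surface with boundary. No reflection is needed in this section.

\begin{lemma}\label{L.area}
Let $X$ be bounded by $\gamma$ in $W\subset U$.
\begin{enumerate}
\item For every compact $K\subset W$ we have $\int_{X^{-1}(K)}(1+e/r)<\infty$.
\item Let $Y$ be a locally Lipschitz vector field along $X$, whose support is mapped into a compact subset of $W$. If $\dv_\Sigma Y$ is integrable and $Y=\psi\,Dt+O(r)$ with $\psi$ bounded, then $\int_\Sigma\dv_\Sigma Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the area near a point of $\gamma\cap W$, say the origin. Put $f=r^2$, so that $\Delta f\geq c>0$. Take $\ell$ small and a smooth function $\beta(t)\geq0$, zero near $0$ and positive at $\pm\ell$, with $C^2$ norm so small that $|\Delta\beta|\leq c/2$. Take $0<\delta<\beta(\pm\ell)$ such that $\{f\leq\delta,\ |t|\leq\ell\}\subset W$. Let $\varphi=\varphi(f)\geq0$ be a cutoff equal to $1$ for $f\leq\delta/2$ and to $0$ for $f\geq\delta$.

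For $\eps>0$ put $h=f-\beta-\eps$, and let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$. The field $\varphi\,\Theta(h)\nabla h$ has compact support in $\{|t|<\ell\}$. Its divergence integrates to zero, so
\begin{equation}\label{E.trick}
\frac c2\int_{|t|<\ell}\varphi\,\Theta(h)\leq C\operatorname{Area}\{\delta/2\leq f\leq\delta,\ |t|\leq\ell\}.
\end{equation}
The right side is finite, and $C$ is independent of $\eps$. Letting $\eps\to0$ we obtain finite area near the origin.

Now let $\varphi\geq0$ be any smooth function with compact support in $W$. By \eqref{E.basic},
\[
\int\varphi\,\eta_\eps\Big(\frac er-C\Big)\leq-\int\langle\nabla r,\nabla(\varphi\eta_\eps)\rangle\leq\int|\nabla\varphi|,
\]
which completes (1). For (2), we have $\int\dv_\Sigma(\eta_\eps Y)=0$. By \eqref{E.basic} and (1),
\[
\int|\langle Y,\nabla\eta_\eps\rangle|\leq C\int_{\spt Y\cap\{r<2\eps\}}\Big(\frac er+1\Big)\longrightarrow0.\qedhere
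\]
\end{proof}

\begin{lemma}\label{L.escape}
Let $a\in X(\Sigma)$, and let $X$ be bounded by $\gamma$ in $B_\rho(a)\subset U$. Then $X(\Sigma)\cap\ov B_{\rho/2}(a)$ contains a point where $r\geq\rho/5$, and $X^{-1}(B_\rho(a))$ has area at least $c_0\rho^2$, where $c_0>0$ depends only on $U$.
\end{lemma}

\begin{proof}
Write $a=(x_0,t_0)$ and $h=r^2-\frac12(t-t_0)^2$. The set where $h\geq|x_0|^2>0$ and $X\in\ov B_{\rho/2}(a)$ is compact and nonempty. As $\Delta h>0$, the maximum of $h$ on it is attained where $|X-a|=\rho/2$. There $r\geq|x_0|$ and $(t-t_0)^2\leq2r^2$, hence $\rho^2/4\leq6r^2$. The area bound is the interior monotonicity formula in the ball of radius $\rho/5$ about this point.
\end{proof}

In particular, if $X$ is bounded by $\gamma$ in a neighborhood of a closed ball $\ov B\subset U$, only finitely many components of $X^{-1}(B)$ have an image meeting a given compact subset of $B$.

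\section{Main theorem}

Let $\D\subset\C$ be the unit disc, $\D^*=\D\setminus\{0\}$ and $\D^+=\D\cap\{\im z>0\}$. A \emph{branched minimal immersion} is a smooth, weakly conformal harmonic map which is nowhere locally constant. It has \emph{order} $Q\geq1$ at $0$ if $X_z=z^{Q-1}G$ with $G$ continuous and $G(0)\neq0$. Thus it is an immersion at $0$ exactly when $Q=1$.

\begin{theorem}\label{T.main}
Assume that $\gamma$ admits a reflection $I$. Let $X:\Sigma\to N$ be a minimal immersion, bounded by $\gamma$ in a neighborhood of $p\in\gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some neighborhood $W$ of $p$, the surface $X^{-1}(W)$ has finite genus.
\item[(b)] For some neighborhood $W$ of $p$, the set $X^{-1}(W)$ is covered by finitely many disjoint open sets $\Sigma_1,\dots,\Sigma_n\subset\Sigma$, each conformally identified with $\D^*$ or $\D^+$, such that each $X|_{\Sigma_i}$ extends to a branched minimal immersion of $\D$ with $X(0)=p$. On the half-discs the extension is given by
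\[
X(\bar z)=I(X(z)).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T.emb}
Assume that $m=3$.
\begin{enumerate}
\item If $X$ is injective in Theorem \ref{T.main}, then the punctured discs have order $1$ and the half-discs have order $1$ or $2$.
\item Let $\gamma$ be any smooth curve, and let $S$ be an embedded minimal surface such that $S\cup\gamma$, with the topology induced by $N$, is a topological surface with interior $S$ and boundary $\gamma$. Then $S\cup\gamma$ is a smooth embedded surface with boundary. If $\gamma$ admits a reflection $I$, then $S\cup\gamma\cup I(S)$ is a smooth embedded minimal surface near $\gamma$.
\end{enumerate}
\end{theorem}

For graphs the topological assumption need not be checked. Let $M$ be a surface, and let $N=M\times\R$ carry any metric invariant under vertical translations.

\begin{theorem}\label{T.graph}
Let $\Omega\subset M$ be a Jordan domain, and let $C^-,C^+$ be open arcs of $\partial\Omega$ ending at $x_0$ from opposite sides. Let $u:\Omega\to\R$ have a minimal graph $S$. Assume that, for some $a<b$,
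\[
\limsup u\leq a\ \text{ at each point of }C^-,\qquad \liminf u\geq b\ \text{ at each point of }C^+ .
\]
Put $\gamma=\{x_0\}\times(a,b)$. Then, near $\gamma$, the set $S\cup\gamma$ is a smooth surface with boundary $\gamma$. If $\gamma$ admits a reflection $I$, then $S\cup\gamma\cup I(S)$ is a smooth embedded minimal surface near $\gamma$.
\end{theorem}

\begin{remark}
The reflection theorem of \cite{SET2} follows by taking for $[a,b]$ any segment interior to a vertical boundary component. Theorem \ref{T.graph} also covers the Heisenberg space, and the reentrant corners allowed in the existence theorem of Del Prete, Manzano and Nelli \cite{DMN}. In $\R^3$, the behavior of graphs at such corners was described through radial limits by Elcrat and Lancaster \cite{EL} and Lancaster \cite{Lan}. The sectors of angle $\pi$ in our proof correspond to the half-planes of constant radial limits found in \cite{EL}.
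\end{remark}

\begin{remark}
Theorem \ref{T.emb} is sharp. Given real polynomials $\phi_j$, the map $X=(\im\phi_1,\dots,\im\phi_{m-1},\re\Phi)$, where $\Phi'^2=\sum\phi_j'^2$ and $\Phi(0)=0$, is conformal and harmonic, and sends the real axis into the $t$-axis.

For $(\phi_j)=(z^2,z^3)$, a small open half-disc is embedded in $\R^3$ minus that axis, and has order $2$.

For $(\phi_j)=(z^3,z^4,z^5)$ write $t+ix_1=\zeta^3$, with $\zeta=z+O(|z|^3)$. Two points of the closed half-disc with the same $\zeta^3$ are $\rho e^{i\theta}$ and $\rho e^{i(\theta+2\pi/3)}$, with $0\leq\theta\leq\pi/3$. To leading order, their coordinates $x_2$ and $x_3$ differ by nonzero multiples of $\rho^4\cos(4\theta+\frac\pi3)$ and $\rho^5\cos(5\theta+\frac{2\pi}3)$. These cosines have no common zero in $[0,\pi/3]$. So a small closed half-disc is topologically embedded in $\R^4$ and has order $3$. Thus assertion (2) fails for $m=4$.
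\end{remark}

\begin{remark}\label{R.GL}
We do not know whether (a) always holds. Let $S$ be a properly embedded minimal surface in a punctured ball of $\R^3$, and let $L$ be a generic line through the center. Then $S\setminus L$ is bounded by $L$, and (b) would imply that $S$ extends smoothly across the center. This is the conjecture of Gulliver and Lawson \cite{GL}, which to our knowledge is open; see \cite{MPR} for related results.
\end{remark}

The theorems rest on two propositions. The first needs no reflection.

\begin{proposition}\label{P.top}
Let $\Sigma$ have finite topology, and let $X:\Sigma\to N$ be a minimal immersion bounded by $\gamma$ near $p\in\gamma$. Then the preimage of some neighborhood of $p$ is covered by finitely many disjoint conformal copies of $\D^*$ and $\D^+$, with the following properties.
\begin{enumerate}
\item $X$ extends smoothly to $\D$, respectively to $\D^+\cup(-1,1)$. The diameter is mapped into $\gamma$, and $X(z)\to p$ if and only if $z\to0$.
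\item Extend $X=(x,t)$ from each half-disc to $\D$ by $X(\bar z)=(-x(z),t(z))$. Then in both cases $X$ is $C^1$ and, near $0$,
\begin{equation}\label{E.exp}
X_z=z^{Q-1}G,\qquad G\in W^{1,4}\subset C^{1/2},\qquad G(0)\neq0 .
\end{equation}
\item If $\gamma$ admits a reflection, these extensions are branched minimal immersions.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P.genus}
Under the assumptions of Theorem \ref{T.main}, condition {\rm(a)} implies that the preimage of some neighborhood of $p$ lies in an open subset of $\Sigma$ of finite topology.
\end{proposition}

We prove them in Sections \ref{S.top} and \ref{S.genus}, and first derive the theorems.

\begin{proof}[Proof of Theorem \ref{T.main}]
If (b) holds, then $X^{-1}(W)$ is planar. If (a) holds, apply Proposition \ref{P.top} to the open set given by Proposition \ref{P.genus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.emb}]
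Assertion (1) is Lemma \ref{L.emb} in the Appendix. For (2), let $p\in\gamma$. The interior of a topological half-disc neighborhood of $p$ in $S\cup\gamma$ is an open disc, which contains all points of $S$ near $p$ and is bounded by $\gamma$ near $p$. Let $\Sigma_1,\dots,\Sigma_n$ be given by Proposition \ref{P.top}.

The point $p$ lies in the closure of each $\Sigma_i$, and it has arbitrarily small neighborhoods in $S\cup\gamma$ whose trace on $S$ is connected. Hence $n=1$. All points of $\gamma$ near $p$ lie in $\ov S$. This excludes a punctured disc. It also excludes a half-disc of order $2$, whose diameter covers only one side of $p$ in $\gamma$. By Lemma \ref{L.emb}, $\Sigma_1$ is a half-disc of order $1$, and both conclusions follow from Proposition \ref{P.top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.graph}]
Put $L=\{x_0\}\times\R$. The graph is a disc, and it is bounded by $\gamma$ near each point $(x_0,c)$ with $a<c<b$. So Proposition \ref{P.top} applies there. No punctured disc occurs, since it would be a neighborhood of the only end of $\Omega$, forcing $\partial\Omega=\{x_0\}$. By Lemma \ref{L.emb} the half-discs have order at most $2$. We must show that there is exactly one, and that it has order $1$.

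Consider a level $c$ at which all the half-discs have order $1$, and let $n(c)$ be their number. Near $x_0$, the set $\{u=c\}$ consists of $n(c)$ arcs issuing from $x_0$, and $u-c$ changes sign across each. Following a small crosscut from $C^-$ to $C^+$, we see that $n(c)$ is odd. It suffices to prove that $n(c)=1$ at all such levels, because a half-disc of order $2$ gives $n(c')\geq2$ at nearby levels $c'$ on one side.

Suppose that there are three consecutive arcs. Joining the middle one to each of its neighbors, we obtain disjoint Jordan domains $\Omega_1,\Omega_2$ with closures in $\Omega\cup\{x_0\}$. Near $x_0$ we have $u=c$ on their boundaries and, say, $u>c$ in $\Omega_1$ and $u<c$ in $\Omega_2$.

The function $u$ is bounded on $\Omega_1$. Otherwise Lemma \ref{L.escape} and translation invariance would give points of the graph over $\Omega_1$ at unbounded heights and at a definite distance from $L$, whereas $u$ is continuous on $\ov\Omega_1\setminus\{x_0\}$. Let $c_1$ be the upper limit of $u|_{\Omega_1}$ at $x_0$, so that $c<c_1<\infty$. The graph over $\Omega_1$ is bounded by $L$ near $(x_0,c_1)$. Proposition \ref{P.top} gives a half-disc $V_1$ at this point. Its diameter does not rise above $c_1$, so it has order $2$. Likewise we find a half-disc $V_2$ of order $2$ over $\Omega_2$, at a level $c_2<c$. Let $V_0$ be a half-disc at level $c$. After shrinking, the three half-discs are disjoint, and so are their projections.

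In a chart of $M$ centered at $x_0$, let $\vartheta_i$ be the lower limit, as $\rho\to0$, of the angular measure of the projection of $V_i$ on the circle of radius $\rho$. Then $\vartheta_0+\vartheta_1+\vartheta_2\leq2\pi$. Suppose that two arcs of $V_i$ issue from its diameter, and that their projections leave $x_0$ at an angle $\theta\in(0,\pi]$. For small $\rho$, the preimage of the circle contains a continuum joining these arcs, so $\vartheta_i\geq\theta$.

In $V_1$ and $V_2$, take the rays $\arg\zeta=\pi/4$ and $\arg\zeta=3\pi/4$ of the normal form \eqref{E.normal}. They leave $L$ in opposite normal directions, hence $\vartheta_1,\vartheta_2\geq\pi$. Parametrize $V_0$ as $(\sigma,h)\mapsto(\sigma w(h)+O(\sigma^2),h)$, with $\sigma\geq0$ and $w\neq0$. The Jacobian of the projection is $\sigma\det(w,w')+O(\sigma^2)$. Up to a smooth nonvanishing factor it is the normal component of the vertical Killing field, which is a positive Jacobi function vanishing on the diameter. By Hopf's lemma $\det(w,w')\neq0$. So the direction of $w$ is not constant, and $\vartheta_0>0$. This is a contradiction.
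\end{proof}

\section{Proof of Proposition \ref{P.top}}\label{S.top}

We use two standard facts about vector valued maps on a disc.
\begin{enumerate}
\item[(R)] A continuous $W^{1,2}$ map whose distributional Laplacian is a function bounded by $C|\nabla X|^2$ is of class $C^{1,\alpha}$, and hence of class $W^{2,s}_{\rm loc}$ for all $s<\infty$; see \cite{Tomi} and \cite[Chapter VI]{Gia}.
\item[(S)] If $\Psi$ is continuous with values in $\C^k$, and its distributional derivative satisfies $|\Psi_{\bar z}|\leq K|\Psi|$ with $K\in L^4$, then near $0$ either $\Psi\equiv0$, or $\Psi=z^dG$ with $G\in W^{1,4}$ and $G(0)\neq0$. This is the similarity principle, see \cite[Section 2.3]{MS}.
\end{enumerate}
Each end of $\Sigma$ is an annulus. So $\Sigma$ has a conformal compactification $\wh\Sigma$, obtained by adding finitely many points and boundary circles.

\smallskip
\noindent\emph{Step 1: continuity.} Let $z_*\in\wh\Sigma\setminus\Sigma$, and suppose that $z_k\to z_*$ and $X(z_k)\to q$, where $q\in\gamma$ is close to $p$. We claim that $X(z)\to q$ as $z\to z_*$.

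Fix a small ball $B=B_R(q)$, whose preimage has finite area by Lemma \ref{L.area}. Let $D_s\subset\Sigma$ be the coordinate half-disc or punctured disc of radius $s$ about $z_*$, and let $c_s$ be its frontier in $\Sigma$. Let $\ell(s)$ be the length of the part of the curve $X|_{c_s}$ lying in $B$. As in the Courant--Lebesgue lemma, $\int\ell(s)^2s^{-1}ds<\infty$. Given $0<\delta<R/10$, we can therefore choose $s$ with
\[
\ell(s)<\delta,\qquad \operatorname{Area}\big(D_s\cap X^{-1}(B)\big)<c_0\delta^2 .
\]
Every $a\in X(D_s)\cap B_{R/2}(q)$ lies within $\delta$ of $X(c_s)$. Indeed, otherwise $X|_{D_s}$ would be bounded by $\gamma$ in $B_\delta(a)$, contradicting Lemma \ref{L.escape}. Taking $a=X(z_k)$ and using $\ell(s)<\delta$, we get $X(c_s)\subset B_{3\delta}(q)$. Hence $X(D_s)\cap B_{R/2}(q)\subset B_{4\delta}(q)$. As $D_s$ is connected, $X(D_s)\subset B_{4\delta}(q)$. This proves the claim.

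At points of $\wh\Sigma\setminus\Sigma$ near $z_*$, all cluster values of $X$ now lie on $\gamma$ near $q$, and the claim applies again. So $X$ extends continuously, with finite energy, to a neighborhood of $z_*$ in $\wh\Sigma$, and the added points are mapped into $\gamma$.

\smallskip
\noindent\emph{Step 2: regularity.} In a conformal coordinate centered at $z_*$, and in Fermi coordinates,
\begin{equation}\label{E.harm}
X_{z\bar z}=-\Gamma(X)(X_z,X_{\bar z}),
\end{equation}
where $\Gamma$ denotes the Christoffel symbols. At a puncture this holds weakly across $0$, since a point has zero capacity. So $X$ is smooth by (R) and Schauder theory.

On a half-disc, $x$ vanishes on the diameter. Lemma \ref{L.area}(2), applied to $Y=\varphi\,Dt$ with $\varphi\in C_c^\infty(\D)$, says that $t$ satisfies the Neumann condition weakly. So the odd extension of $x$ and the even extension of $t$ solve Poisson equations on $\D$, whose right sides are the odd and even extensions of those in \eqref{E.harm}. By (R) the extended map is in $C^{1,\alpha}\cap W^{2,4}_{\rm loc}$. Schauder theory for the Dirichlet and Neumann problems shows that $X$ is smooth up to the diameter. If $(x,t)\mapsto(-x,t)$ is an isometry, the extended map satisfies \eqref{E.harm} on all of $\D$, so it is smooth, harmonic and weakly conformal.

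In all cases $|X_{z\bar z}|\leq C|X_z|$ near $0$, and (S) gives \eqref{E.exp}. In particular $X\neq X(0)$ on a punctured neighborhood of $0$.

\smallskip
\noindent\emph{Step 3: finiteness.} The points of $\wh\Sigma$ at which $p$ is a cluster value of $X$ form a closed subset of $\wh\Sigma\setminus\Sigma$. It is discrete by Steps 1 and 2, hence finite. Choose small disjoint coordinate neighborhoods of these points. By compactness of $\wh\Sigma$, they cover the preimage of a neighborhood of $p$. \qed

\section{Proof of Proposition \ref{P.genus}}\label{S.genus}

Take $p$ as the origin. The image of a compact subset of $\Sigma$ misses $p$. So, for $R$ small, we may replace $\Sigma$ by $X^{-1}(B_{2R})$ and assume that $\Sigma$ is planar, oriented and of finite area. The \emph{tilt} $\tau$ of a plane is the Euclidean distance from $\partial_t$ to it. We write $v_t$ for the last component of a vector $v$.

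We first show that a generic linear function has no local maximum at the boundary. The vector field in the proof is suggested by the angle function argument of Hardt and Simon \cite{HS}.

\begin{lemma}\label{L.max}
For almost every unit vector $v$, the following does not occur: there are a ball $B\subset B_{2R}$, a union $\Omega$ of components of $X^{-1}(B)$ and a point $q\in\gamma\cap B\cap\ov{X(\Omega)}$ such that $v\cdot(X-q)\leq0$ on $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $v_t\neq0$. By the observation after Lemma \ref{L.escape}, we may take $B$ with rational center and radius, and $\Omega$ connected. Then $q$ is the highest or the lowest point of $\gamma\cap B\cap\ov{X(\Omega)}$, so only countably many pairs $(\Omega,q)$ arise. For each pair, the corresponding vectors $v$ span a convex cone. If the lemma fails, one of these cones has an interior point $v$ with $v_t\neq0$. Writing $w=X-q$, we then have
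\[
y:=-v\cdot w\geq c|w|\quad\text{on }\Omega .
\]

Consider the field $V=x+(r^2/y)\,v$. On the cone $\{y\geq c|w|\}$ it has bounded derivative, and satisfies $|V|\leq Cr$ and $V\cdot w=0$. Let $e_j$ be the coordinate vectors of $\R^{m-1}$, and let ${}^T$ denote projection onto a plane $\Pi$. The Euclidean divergence of $V$ along $\Pi$ is
\[
\dv_\Pi V=\sum_{j=1}^{m-1}\Big|\Big(e_j+\frac{x_j}{y}v\Big)^T\Big|^2 .
\]
Since $v_t\neq0$, the $m-1$ vectors in this sum are linearly independent. They cannot all be normal to $\Pi$, so $\dv_\Pi V\geq c_1>0$ by compactness. Put $s=|w^\perp|/|w|$. Since $V^T\cdot w^T=-V^\perp\cdot w^\perp$, we get, for a small fixed $\lambda>0$,
\[
\dv_\Pi\frac{w+\lambda V}{|w|^2}\geq\frac{2s^2+\lambda c_1-C\lambda s}{|w|^2}\geq\frac{\lambda c_1}{2|w|^2}.
\]
Also $\dv_\Pi(w+\lambda V)\geq2$. Let $\psi_\sigma=\max(|w|,\sigma)^{-2}$. Passing from the Euclidean metric to $g$ changes the divergence of $\psi_\sigma(w+\lambda V)$ by $O(|w|\psi_\sigma)$. So, over a small ball about $q$ which is independent of $\sigma$, its divergence on $\Omega$ is at least $c_2\psi_\sigma$, with $c_2>0$.

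Multiply this field by a fixed cutoff and apply Lemma \ref{L.area}(2). Letting $\sigma\to0$, we find that $|w|^{-2}$ is integrable on $\Omega$. Hence $\Omega\cap X^{-1}(B_\rho(q))$ has area $o(\rho^2)$. This contradicts Lemma \ref{L.escape}.
\end{proof}

The next lemma is the only place where the genus is used.

\begin{lemma}\label{L.tilt}
For each $\eps\in(0,\frac12)$, the function $|A|^2$ is integrable on $X^{-1}(B_{R/4})\cap\{\tau\geq2\eps\}$.
\end{lemma}

\begin{proof}
Put $\delta=\eps R/100$. Let $K\subset\Sigma$ be a compact subsurface with smooth boundary which contains $X^{-1}(\ov B_R\cap\{r\geq\delta\})$. For a unit vector $v$, let $n(v)$ be the number of critical points of $v\cdot X$ over $B_{R/4}$. Let $k(v)$ be the number of its local extrema in $\Sigma$, and $b(v)$ the number of critical points of its restriction to $\partial K$.

We recall the formula of Chern and Lashof \cite{CL}. The integral over $v$ of the number of critical points of a given kind is the integral of $|\det A^0_\nu|$ over the corresponding Euclidean unit normals $\nu$, where $A^0$ is the Euclidean second fundamental form. Now $A^0_\nu=\nu\cdot A+O(1)$, and $\nu\cdot A$ is trace-free for $g$. Therefore
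\[
-\det A^0_\nu\geq c\,|\nu\cdot A|^2-C .
\]
In particular $\det A_\nu^0\leq C$, so $\int k(v)\,dv\leq C\operatorname{Area}(\Sigma)<\infty$. Also $\int b(v)\,dv<\infty$, since $\partial K$ is compact. Where $\tau\geq2\eps$, the unit normals with $|\nu_t|\geq\eps$ contain a cap of radius $\eps$, over which the integral of $|\nu\cdot A|^2$ is at least $c(\eps)|A|^2$. So it is enough to prove
\begin{equation}\label{E.count}
n(v)\leq2k(v)+2b(v)\qquad\text{for almost every $v$ with }|v_t|\geq\eps .
\end{equation}

We may assume that $v\cdot X$ is a Morse function with no critical point on $\partial K$, that $k(v)$ and $b(v)$ are finite, and that Lemma \ref{L.max} holds for $v$ and $-v$. Take any saddle points $z_1,\dots,z_l$ over $B_{R/4}$. Add to $v\cdot X$ a $C^2$-small function, supported in small discs about the $z_i$ and constant near each $z_i$. We obtain a function $F$ with the same critical points, equal to $v\cdot X$ near $\partial K$, such that $|F-v\cdot X|\leq\delta$ and the values $F(z_i)$ are distinct. Call \emph{marked} the local maxima of $F$ and the critical points of $F|_{\partial K}$.

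\smallskip
\emph{Claim. Every component $\Omega$ of a set $\{F>c\}$ which meets $X^{-1}(B_{R/4})$ contains a marked point.}

If $\Omega$ meets $K$, the maximum of $F$ on $\Omega\cap K$ is attained at a marked point. Suppose that $\Omega$ misses $K$, and let $z\in\Omega$ lie over $\ov B_{R/2}$. Then $r(z)<\delta$. Moreover $F(z)\leq c+7\delta$. Otherwise the component of $X^{-1}(B_{5\delta}(X(z)))$ through $z$ would lie in $\Omega$, and it meets $K$ by Lemma \ref{L.escape}. Hence $v\cdot X$ varies by at most $9\delta$ on such points, and $X(\Omega)\cap\ov B_{R/2}$ has diameter at most $2\delta+11\delta/\eps<R/4$. By connectedness $X(\Omega)\subset B_{R/2}$.

Take a maximizing sequence for $F$ in $\Omega$ whose image converges to a point $q$. If $q\in\gamma$, then over a small ball about $q$ we have $F=v\cdot X>c$, and we are in the situation excluded by Lemma \ref{L.max}. So $q\notin\gamma$, and the supremum is attained at a local maximum. The claim is proved.

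\smallskip
At $z_i$ there are two sectors where $F>F(z_i)$ and two where $F<F(z_i)$. Suppose that the upper sectors lie in one component of $\{F>F(z_i)\}$ and the lower sectors in one component of $\{F<F(z_i)\}$. Then there are two closed curves which cross transversally at $z_i$ and meet nowhere else. This is impossible in a planar surface. So at each $z_i$ two distinct upper components, or two distinct lower components, merge.

Say that two marked points are equivalent at level $c$ if they are equal or lie in the same component of $\{F>c\}$. As $c$ decreases the number of classes does not increase, and by the claim it drops at each upper merge. So there are at most as many upper merges as marked points. Applying this to $-F$ as well, we get $l\leq k(v)+2b(v)$, and \eqref{E.count} follows.
\end{proof}

We now introduce the Gauss lift. Let $\pi:\G\to N$ be the bundle of oriented tangent $2$-planes, with its natural metric. At a plane $\Pi$ the Levi-Civita connection gives $T\G=TN\oplus\operatorname{Hom}(\Pi,\Pi^\perp)$. Let $j$ be the rotation by a right angle in $\Pi$. On $\mathcal D=\Pi\oplus\operatorname{Hom}(\Pi,\Pi^\perp)$ define
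\[
J(Y,\mathsf B)=(jY,\mathsf B\circ j),
\]
and set $J=0$ on $\mathcal D^\perp$. By Wirtinger's inequality the smooth $2$-form $\omega=\langle J\,\cdot,\cdot\rangle$ has comass one.

The Gauss lift $\wh X:\Sigma\to\G$ has differential $Y\mapsto(Y,A(Y,\cdot))$. Since $A$ is symmetric and trace-free, $d\wh X\circ j=J\circ d\wh X$. Hence $\wh X$ is a conformal immersion with area element $1+|A|^2/2$, and $\omega=1$ on its oriented tangent planes.

Let $Z\subset\G$ be the submanifold of planes containing a tangent line of $\gamma$. It is the zero set of $f=r^2+\tau^2$. By Lemma \ref{L.tilt}, over $B_{R/4}$ the lift has locally finite area away from $Z$.

\begin{lemma}\label{L.stokes}
If $\alpha$ is a smooth $1$-form with compact support in $\pi^{-1}(B_{R/4})\setminus Z$, then $\int_\Sigma\wh X^*d\alpha=0$.
\end{lemma}

\begin{proof}
Put $k=1+|A|$. Choose a cutoff $\chi=\chi_1(X)\chi_2(\tau)$, where $\chi_1$ has compact support in $B_{R/4}$ and $\chi_2$ vanishes near $0$, such that $\chi=1$ on the part of the support of $\wh X^*\alpha$ close to $\gamma$. Then $|\nabla\chi|\leq Ck$, and $k$ is square integrable on $\spt\chi$.

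Near $\spt\chi$ the map $x:\Sigma\to\R^{m-1}$ is an immersion. Its induced metric is comparable to that of $X$, and its mean curvature vector $H$ satisfies $|H|\leq Ck$. In that metric $\Delta(r^2/2)=2+x\cdot H$ and $|\nabla r|\leq1$. Put $\psi_\sigma=\max(r,\sigma)^{-2}$ and $M(\sigma)=\int\chi^2\psi_\sigma$. The field $\chi^2\psi_\sigma\nabla(r^2/2)$ is $O(r)$ and the area is finite, so its divergence integrates to zero. Using $r^2\psi_\sigma\leq1$ we obtain
\[
-\sigma M'(\sigma)=\frac2{\sigma^2}\int_{r<\sigma}\chi^2\leq C\int\chi\,k\,r\,\psi_\sigma\leq C\sqrt{M(\sigma)} .
\]
Integrating, $\sqrt{M(\sigma)}\leq C\log(1/\sigma)$ for small $\sigma$. Hence $\sigma^{-2}\int_{r<\sigma}\chi^2\leq C\log(1/\sigma)$.

Let $\eps_i=2^{-i}$, and let $E_i$ be the integral of $k^2$ over $\spt\chi\cap\{\eps_i<r<2\eps_i\}$. By Stokes' theorem and the Cauchy--Schwarz inequality, for large $i$,
\[
\Big|\int\eta_{\eps_i}\wh X^*d\alpha\Big|=\Big|\int d\eta_{\eps_i}\wedge\wh X^*\alpha\Big|\leq\frac C{\eps_i}\int_{\eps_i<r<2\eps_i}\chi k\leq C\sqrt{iE_i}.
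\]
Since $\sum E_i<\infty$, the right side tends to $0$ along a subsequence.
\end{proof}

\begin{lemma}\label{L.curv}
There is a ball $W$ centered at $p$ such that $\int_{X^{-1}(W)}|A|^2<\infty$.
\end{lemma}

\begin{proof}
For a smooth function $h$ on $\G$ put $d^ch=-dh\circ J$. Then $\wh X^*dd^ch$ is the Laplacian of $h\circ\wh X$ times the area form. At a point of $Z$ we have $df=0$, so for $\xi\in\mathcal D$
\[
dd^cf(\xi,J\xi)=D^2f(\xi,\xi)+D^2f(J\xi,J\xi).
\]
There $D^2f$ is nonnegative with kernel $TZ$. As $\gamma$ is a geodesic, a vector $(Y,\mathsf B)\in\mathcal D\cap TZ$ satisfies $Y\in\R\,\partial_t$ and $\mathsf B(\partial_t)=0$. So $\xi$ and $J\xi$ both lie in $TZ$ only if $\xi=0$. By continuity, near $Z$ we have $\Delta f\geq c>0$ in the metric induced by $\wh X$.

We repeat the proof of \eqref{E.trick} in this metric, with this function $f$. The form $\varphi\,\Theta(h)\,d^ch$, taken over $\{|t|<\ell\}$, has compact support away from $Z$. So Lemma \ref{L.stokes} replaces the divergence theorem. The right side of \eqref{E.trick} is finite by Lemma \ref{L.tilt}. Thus $\wh X$ has finite area near $Z\cap\pi^{-1}(p)$, and hence near the whole compact fiber $\pi^{-1}(p)$.
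\end{proof}

Let $T_0=\wh X_\#[\Sigma]$, an integer rectifiable current of finite mass in $\pi^{-1}(W)$. Let $\wh I$ send a plane to its image under $dI$, with the orientation reversed. Then $\wh I$ is the identity on $Z$. Moreover $\wh I\circ\wh X$ is the Gauss lift of the minimal immersion $I\circ X$, for the opposite orientation of $\Sigma$. Therefore
\[
T=T_0-\wh I_\#T_0
\]
is \emph{semicalibrated} by $\omega$: almost everywhere, $\omega=1$ on its oriented tangent plane. In particular there is no cancellation in this sum.

\begin{lemma}\label{L.cycle}
We have $\partial T=0$ in $\pi^{-1}(W)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a smooth $1$-form with compact support. Then $T(d\alpha)=T_0(d\beta)$, where $\beta=\alpha-\wh I^*\alpha$ vanishes on $TZ$. So there is a smooth compactly supported function $\psi$, zero on $Z$, with $d\psi=\beta$ at the points of $Z$. The form $\beta_0=\beta-d\psi$ is $O(\sqrt f)$, and $d\beta_0=d\beta$. Applying Lemma \ref{L.stokes} to $\eta(\sqrt f/\eps)\beta_0$, we find that $|T_0(d\beta)|$ is at most a constant times the mass of $T_0$ in $\{f\leq4\eps^2\}$. This tends to $0$, because $T_0$ has finite mass and no mass on $Z$.
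\end{proof}

\noindent\textbf{End of the proof of the proposition.}
We use the following result, \cite[Theorem 0.2 and Section 1]{DSS}.

\smallskip
\emph{Let $T$ be a $2$-dimensional integral current in a smooth Riemannian manifold, semicalibrated by a smooth form of comass at most one. Near each point of $\spt T\setminus\spt\partial T$, the current is a finite sum of integer multiples of branched discs which meet only at that point. Away from the point, each disc is an embedded $C^{3,\alpha}$ surface, conformally a punctured disc.}
\smallskip

Separating the discs, we obtain a Riemann surface $\widetilde S$ and a proper map $\iota:\widetilde S\to\pi^{-1}(W)$ onto $\spt T$. Outside a closed discrete set, $\iota$ is a diffeomorphism onto the regular part of $\spt T$. The map $Y=\pi\circ\iota$ is proper, and it is weakly conformal because the tangent planes of $T$ are $J$-invariant. The current $T$ has no mass over $\gamma$, and away from $\gamma$ the map $Y$ locally parametrizes $X$ or $I\circ X$. So $Y$ is harmonic on a dense open set, hence off the discrete set by continuity. It is continuous and of finite energy near that set, so it extends as in Step 2 of Section \ref{S.top}. Thus $Y$ is a proper branched minimal immersion, and $Y^{-1}(p)$ is finite.

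By Lemma \ref{L.zero} in the Appendix, the points of $Y^{-1}(p)$ have disjoint disc neighborhoods whose union, after removal of $Y^{-1}(\gamma)$, is a finite disjoint union $V$ of sectors and punctured discs. We may assume that $V$ avoids the discrete set, so that $\iota(V)$ is an embedded surface, open in $\spt T$. Put $\Sigma'=\wh X^{-1}(\iota(V))$. The map $\wh X:\Sigma'\to\iota(V)$ is a local diffeomorphism, and it is proper because $X$ is bounded by $\gamma$. So over each component it is a finite covering, possibly empty. Hence $\Sigma'$ is a finite union of discs and annuli. Since $Y$ is proper, $\Sigma'$ contains the preimage under $X$ of a neighborhood of $p$. \qed

\section{Appendix}

We prove two facts about branch points. The methods are classical; compare Gulliver and Lesley \cite{GLe} and Micallef and White \cite{MW}.

Let $X$ be a weakly conformal $C^1$ map satisfying \eqref{E.exp}, with $X(0)$ the origin of Fermi coordinates. The vectors $\re G(0)$ and $\im G(0)$ are orthogonal and of equal length. They span a plane $\Pi$, which we identify with $\C$. Write $X=(P,h)\in\Pi\oplus\Pi^\perp$. For the right orientation of $\Pi$ we have $dP=d(az^Q)+O(|z|^{Q-1/2})$ with $a\neq0$. Taking a $Q$-th root, we find a $C^1$ coordinate $\zeta=a^{1/Q}z\,(1+O(|z|^{1/2}))$ in which
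\begin{equation}\label{E.normal}
P=\zeta^Q,\qquad |dh|\leq C|\zeta|^{Q-1/2}.
\end{equation}
So the surface is locally a graph $h=u(P)$, with $|Du|\leq C|P|^{\beta}$ and $\beta=1/(2Q)$. Where the surface is minimal, $u$ satisfies a system
\begin{equation}\label{E.system}
g^{ij}(P,u,Du)\,\partial_{ij}u=B(P,u,Du)
\end{equation}
with smooth coefficients, where $g^{ij}$ is the inverse of the induced metric.

If $\partial_t\in\Pi$, we rotate the normal frame so that $P=t+ix_1$. This is the case for the half-discs of Proposition \ref{P.top}, by their symmetry. For these, $P(\bar z)=\ov{P(z)}$. Changing the signs of $t$ and $x_1$ if necessary, we then have $a>0$ and $\zeta(\bar z)=\ov{\zeta(z)}$, so the half-disc is $\{\im\zeta>0\}$ near $0$.

\begin{lemma}\label{L.emb}
In Proposition \ref{P.top}, assume that $m=3$ and that $X$ is injective. Then $Q=1$ for punctured discs and $Q\leq2$ for half-discs.
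\end{lemma}

\begin{proof}
On a punctured disc with $Q\geq2$, the real function $h(\zeta)-h(e^{2\pi i/Q}\zeta)$ has no zero, hence has constant sign. But its sum over an orbit of the rotation vanishes, which is absurd.

Consider a half-disc with $Q\geq3$, and write $s=x_1$. The sectors $0<\arg\zeta<\pi/Q$ and $2\pi/Q<\arg\zeta<3\pi/Q$ are disjoint graphs $u_1,u_2$ over a half-disc in $\{s>0\}$. Say $w=u_1-u_2>0$. We have $w=O(|P|^{1+\beta})$.

Let $\Omega=\{t^2<s<\delta\}$. On the disc of radius $s/2$ about a point $(t,s)\in\Omega$ we have $|Du_i|\leq Cs^{\beta/2}$. Rescaling \eqref{E.system} to the unit disc and using interior estimates \cite[Chapters 6 and 13]{GT}, we get $|D^2u_i|\leq Cs^{\beta/2-1}$ in $\Omega$. Subtract the two equations, and drop the positive part of the coefficient of $w$. This gives
\[
\mathcal Lw:=a^{ij}w_{ij}+b^iw_i+cw\leq0,\qquad c\leq0,\quad |b^i|+|c|\leq Cs^{\beta/2-1},
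\]
with $a^{ij}$ uniformly elliptic. Put $d=s-t^2\leq s$ and $\psi=d+d^{1+\beta/4}$. For small $\delta$ we have $\mathcal L\psi\geq c_1d^{\beta/4-1}-Cd^{\beta/2-1}>0$ in $\Omega$. For small $\eps>0$ we have $w\geq\eps\psi$ on $\partial\Omega$, hence in $\Omega$ by the maximum principle. So $w(0,s)\geq\eps s$, contradicting $w=O(|P|^{1+\beta})$.
\end{proof}

\begin{lemma}\label{L.zero}
Assume that $\gamma$ admits a reflection $I$. Let $X:\D\to N$ be a branched minimal immersion with $X(0)\in\gamma$. Then, near $0$ and in the coordinate $\zeta$, the set $X^{-1}(\gamma)$ is $\{0\}$ or a finite union of radii.
\end{lemma}

\begin{proof}
By (S) we have \eqref{E.exp}. If $\partial_t\notin\Pi$, then $r\geq c|z|^Q$ and we are done. Otherwise $P=t+ix_1$, and $X^{-1}(\gamma)$ is the set where $\zeta^Q$ is real and $h=0$. Fix a line on which $\zeta^Q$ is real, and let $\varrho$ be the reflection of the $\zeta$-plane in this line. We show that near $0$ the function $h$ vanishes on the line either identically or only at $0$.

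The minimal surface $I\circ X\circ\varrho$ is given by $(\zeta^Q,-h\circ\varrho)$. So $w=h+h\circ\varrho$ is locally the difference of two solutions $u_1,u_2$ of \eqref{E.system}. The operator $g^{ij}\partial_{ij}$ of $u_1$ is the Laplacian of $X$, up to first order terms with bounded coefficients. With $\lambda=|X_z|$, subtraction of the two systems therefore gives, on the punctured disc,
\[
|w_{z\bar z}|\leq C\lambda\,(1+|D^2u_2|)\,(|w|+|w_z|).
\]
The slope $Du_1$ is a smooth function of $G$, so $\lambda|D^2u_1|\leq C|\nabla G|\in L^4$. As $\varrho$ is a $C^1$ diffeomorphism fixing $0$, also $\lambda|D^2u_2|\in L^4$. The map $\Psi=(w_z,w)$ is continuous at $0$, so the inequality of (S) holds for it across $0$.

Hence either $w\equiv0$, or $w=\re(b\zeta^d)+o(|\zeta|^d)$ with $b\in\C^{m-2}\setminus\{0\}$. Rotate $\zeta$ so that $\varrho$ is complex conjugation. Since $w\circ\varrho=w$, the vector $b$ is real. On the line we have $w=2h$, and the conclusion follows.
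\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975), 418--446.

\bibitem{BR} E. F. Beckenbach and T. Rad\'o, \emph{Subharmonic functions and minimal surfaces}, Trans. Amer. Math. Soc. 35 (1933), 648--661.

\bibitem{CL} S. S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957), 306--318.

\bibitem{DSS} C. De Lellis, E. Spadaro and L. Spolaor, \emph{Regularity theory for $2$-dimensional almost minimal currents III: blowup}, J. Differential Geom. 116 (2020); arXiv:1508.05510.

\bibitem{DMN} A. Del Prete, J. M. Manzano and B. Nelli, \emph{The Jenkins--Serrin problem in $3$-manifolds with a Killing vector field}, arXiv:2306.12195.

\bibitem{ES} J. Eells and S. Salamon, \emph{Twistorial construction of harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 589--640.

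\bibitem{EL} A. R. Elcrat and K. E. Lancaster, \emph{Boundary behavior of a nonparametric surface of prescribed mean curvature near a reentrant corner}, Trans. Amer. Math. Soc. 297 (1986), 645--650.

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GL} R. Gulliver and H. B. Lawson, \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math. 44 (1986), 213--237.

\bibitem{GLe} R. Gulliver and F. D. Lesley, \emph{On boundary branch points of minimizing surfaces}, Arch. Rational Mech. Anal. 52 (1973), 20--25.

\bibitem{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. 110 (1979), 439--486.

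\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Extending minimal varieties}, Invent. Math. 28 (1975), 209--226.

\bibitem{HH} E. Heinz and S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. 23 (1970), 371--377.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Morse--Rad\'o theory for minimal surfaces}, J. London Math. Soc. 108 (2023).

\bibitem{Lan} K. E. Lancaster, \emph{Nonparametric minimal surfaces in $\R^3$ whose boundaries have a jump discontinuity}, Internat. J. Math. Math. Sci. 11 (1988), 651--656.

\bibitem{Law} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MPR} W. H. Meeks, J. P\'erez and A. Ros, \emph{Local removable singularity theorems for minimal laminations}, J. Differential Geom. 103 (2016), 319--362.

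\bibitem{MW} M. Micallef and B. White, \emph{The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. 141 (1995), 35--85.

\bibitem{SET1} R. Sa Earp and E. Toubiana, \emph{A reflection principle for minimal surfaces in smooth three manifolds}, arXiv:1711.00759.

\bibitem{SET2} R. Sa Earp and E. Toubiana, \emph{Classical Schwarz reflection principle for Jenkins--Serrin type minimal surfaces}, arXiv:1809.05326.

\bibitem{Tomi} F. Tomi, \emph{Ein einfacher Beweis eines Regularit\"atssatzes f\"ur schwache L\"osungen gewisser elliptischer Systeme}, Math. Z. 112 (1969), 214--218.

\end{thebibliography}

\end{document}
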